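\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bt}{\overline{\theta}}
\newcommand{\bp}{\overline{p}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\st}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rest states of inviscid heat conducting Korteweg fluids]{Stability of liquid--vapor interfaces and instability of bubbles in one-dimensional inviscid heat conducting fluids of Korteweg type}
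\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Dunn--Serrin equations for a capillary fluid in which heat conduction is the only source of dissipation. The free energy is a general function of the specific volume, its gradient and the temperature, so the dispersive terms are quasilinear. We decide the nonlinear stability of every rest state whose limits at infinity are thermodynamically stable and have nonzero thermal expansion. Constant states and liquid--vapor interfaces of any amplitude are asymptotically stable: small Sobolev perturbations give global classical solutions which converge uniformly to the family of translates of the rest state. Bubbles and droplets are nonlinearly unstable. Nothing is assumed about the thermal coupling inside the transition layer, and the estimates are uniform with respect to an added viscosity.
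\end{abstract}

\keywords{Euler--Fourier--Korteweg system, diffuse interface, genuine coupling, global existence, nonlinear stability.}
\subjclass[2020]{35Q35, 35B35, 35B40, 76T10}
\maketitle

\section{Introduction}

The subject of this paper is the motion on the line of a compressible fluid with internal capillarity and heat conduction. In Lagrangian mass coordinates, the equations of Dunn and Serrin \cite{DS} are
\begin{equation}\label{sys}
\begin{aligned}
v_t&=u_x,\\
u_t&=(\sigma+\nu u_x)_x,\\
(e+\tfrac12u^2)_t&=\big((\sigma+\nu u_x)u+\Psi_wu_x+\alpha\theta_x\big)_x
\end{aligned}
\end{equation}
(see Appendix \ref{appA}). The unknown $U=(v,u,\theta)$ consists of the specific volume, the velocity and the temperature. The material is described by its conductivity $\alpha(v,\theta)>0$ and its free energy $\Psi(v,w,\theta)$, where $w=v_x$. The entropy, the internal energy, the stress and the bulk pressure are
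\[
s=-\Psi_\theta,\qquad e=\Psi+\theta s,\qquad \sigma=\Psi_v-(\Psi_w)_x,\qquad p(v,\theta)=-\Psi_v(v,0,\theta).
\]
The constant $\nu\in[0,1]$ is a viscosity. Our concern is the case $\nu=0$, the Euler--Fourier--Korteweg system.

The gradient term in $\Psi$ allows the model to describe changes of phase. For a van der Waals pressure there are rest states in which a smooth layer joins liquid to vapor, and others which represent a bubble or a droplet in a metastable phase \cite{AS}. The classical energy criterion of thermodynamics \cite{Er} predicts that the former are stable and the latter are not. To justify this prediction one must control the solutions for all time, and the thermodynamic energy alone is too weak for that purpose.

With viscosity, much is known. Strong solutions of the non-isothermal equations, and their global behavior near constant states, are studied in \cite{HL,Ko,PV}; see also \cite{Af} for a related thermoelastic model. For isothermal viscous phase boundaries we refer to Zumbrun \cite{Z00} and to Howard and Zumbrun \cite{HZ}. Viscosity and capillarity together make the system parabolic, and this smoothing is lost when $\nu=0$.

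The inviscid theory has mostly been isothermal. For constant capillarity in mass coordinates the equations are semilinear, and global existence follows from orbital stability, as in Bona and Sachs \cite{BS}. For variable capillarity, Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved local well-posedness. With Jamet \cite{BDDJ}, they showed that interfaces are orbitally stable for as long as the solution exists, and they pointed out that this does not give global existence. The variable case is the physical one, since even a constant Eulerian capillarity becomes a multiple of $v^{-5}$ in mass coordinates. The instability of isothermal solitary waves is treated in \cite{Z08,Ho}.

When heat conduction is the only dissipation, global solutions are known in two situations. One is classical thermoelasticity near a constant state, where there is no capillarity \cite{Sl,HT}. The other is the model of shape memory alloys on a bounded interval, where the capillary term is linear \cite{SZ}. For linear dispersive systems with constant coefficients, Humpherys \cite{Hu} and Kawashima, Shibata and Xu \cite{KSX} have extended the theory of Shizuta and Kawashima \cite{SK}. We know of no earlier global existence or asymptotic stability theorem for \eqref{sys} with $\nu=0$ and general capillarity.

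We prove that the thermodynamic prediction is correct. Consider any rest state with limits $v_\pm$ at which $p_v<0$ and $p_\theta\ne0$. If its profile is monotone, perturbations which are small in $H^5\times H^4\times H^4$ exist globally, remain small modulo translation, and tend to zero uniformly (Theorem \ref{thmS}). If it is not monotone, arbitrarily small perturbations move a fixed distance away from all its translates (Theorem \ref{thmI}). The amplitude of the profile is arbitrary. The two values of $p_\theta$ may have opposite signs, as they do for water near its triple point.

There are two difficulties. First, heat conduction damps short capillary waves only at a bounded rate, so the energy estimates cannot lose any derivative. We differentiate the equations in time only and recover the spatial derivatives by ellipticity, as is done for boundary value problems in \cite{Sl,DH}. This keeps the symmetry given by the Hessian of $\Psi$. Second, the dissipation must be transferred from $\theta$ to $v$ and $u$ across a layer where the coefficients vary by order one and the coupling may vanish. A Fourier multiplier in $x$, like the compensating functions of \cite{SK,Hu}, is not available there. We show that genuine coupling at infinity implies a form of genuine coupling for the whole profile, and we build compensating functionals in physical space. One of them uses a stretched reflection of the temperature, and another is a local smoothing multiplier in the manner of Kato \cite{Ka}. The resulting estimate does not depend on the sign of the second variation of the energy. It therefore also gives instability, by the classical argument for dissipation-induced instability \cite{KM}.

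\subsection*{Plan of the paper}
Section \ref{sec2} contains the hypotheses, the description of rest states and the local theory. The energy estimates are derived in Section \ref{sec3}. Section \ref{sec4} shows that heat conduction damps all the time derivatives of the solution. The main theorems are stated and proved in Section \ref{sec5}.

\subsection*{On notation}
We write $\|\cdot\|_k$, $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $H^k(\R)$, $L^2(\R)$ and $L^\infty(\R)$. The norm of $\cH^k=H^{k+1}\times H^k\times H^k$ is $\tn{\cdot}_k$. We put $y=(v,w)$ and $z=(v,w,\theta)$. The subscripts $v,w,\theta,y$ denote partial derivatives of constitutive functions. The subscript $x$ denotes a total derivative, and a dot denotes $\partial_t$. The notation $f\lesssim g$ means $f\le Cg$. Unless otherwise stated, constants depend only on $\Psi$, $\alpha$ and the rest state, and in particular not on $\nu$ or on time.

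\section{Preliminaries}\label{sec2}

\subsection{Hypotheses}
We assume the following throughout.
\begin{itemize}
\item[(H$_1$)] The function $\Psi$ is smooth on a convex open set $\cO\subset\R^3\cap\{\theta>0\}$, where $\Psi_{ww}>0$ and $s_\theta=-\Psi_{\theta\theta}>0$. Moreover, $\Psi_w=0$ when $w=0$. The function $\alpha(v,\theta)$ is smooth and positive.
\item[(H$_2$)] $\bU=(V(x),0,\bt)$ is a smooth rest state: $\bt$ is constant, $(V,V',\bt)\in\cO$, and $\sigma$ equals a constant $-\bp$. As $x\to\pm\infty$, $(V,V',\bt)$ tends to $(v_\pm,0,\bt)\in\cO$, and $p_v(v_\pm,\bt)<0$.
\item[(H$_3$)] $p_\theta(v_\pm,\bt)\neq0$.
\end{itemize}

\begin{remark}
The main example is the van der Waals fluid,
\[
\Psi=-R\theta\log(v-b_0)-\frac{a_0}{v}-c_0\,\theta\log\theta+\frac12\kappa(v,\theta)w^2,\qquad v>b_0,
\]
with positive constants $R,a_0,b_0,c_0$. Hypothesis (H$_1$) holds for every $\kappa>0$ with $\kappa_{\theta\theta}\le0$, which is the concavity condition of \cite{PV}. Hypothesis (H$_3$) is automatic. At every subcritical temperature, the interface joining the two Maxwell states satisfies (H$_2$).
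\end{remark}

Since $e_t=\sigma u_x+(\Psi_wu_x)_x+\theta s_t$, the last equation of \eqref{sys} may be replaced by
\begin{equation}\label{ent}
\dot s=J_x+\pi,\qquad J:=\beta\theta_x,\qquad \pi:=\frac{\beta\theta_x^2+\nu u_x^2}{\theta},\qquad\beta:=\frac\alpha\theta .
\end{equation}
We shall use the coefficients
\[
a:=\Psi_{ww},\qquad b_1:=\Psi_{vv}-(\Psi_{vw})_x,\qquad b_2:=\Psi_{v\theta}-(\Psi_{w\theta})_x .
\]

\subsection{Rest states}
An overline denotes evaluation on the rest state, and a superscript $\pm$ denotes the limit at $\pm\infty$. Thus
\begin{equation}\label{ends}
s_v^\pm=p_\theta(v_\pm,\bt)\ne0,\qquad s_w^\pm=\Psi_{vw}^\pm=0,\qquad b_1^\pm=\Psi_{vv}^\pm>0 .
\end{equation}
The equation $\sigma=-\bp$ is an autonomous second order equation for $V$, and $(v_\pm,0)$ are saddle points of it. Hence $p(v_\pm,\bt)=\bp$, and there is $\gamma>0$ such that
\begin{equation}\label{exp}
|\partial_x^j(\overline g-g^\pm)|\le C_{g,j}\,\zeta\quad\text{for }\pm x\ge0,\qquad \zeta(x):=\operatorname{sech}(\gamma x),
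\end{equation}
for every smooth function $g(z)$ and every $j\ge0$. If $V$ is not constant, the zeros of $V'$ are simple. So there are three cases: $V$ is constant; $V'$ never vanishes (an \emph{interface}); or $V'$ changes sign (a \emph{bubble} or \emph{droplet}). We call $V$ \emph{monotone} in the first two cases.

The linearization of $\sigma$ at fixed temperature is $\cL f:=-(\overline af')'+\overline b_1f$, and $\cL V'=0$.

\begin{lemma}\label{lemL}
\begin{itemize}
\item[(a)] If $V$ is monotone, then $\|f\|_1^2\lesssim\langle\cL f,f\rangle$ for all $f\in H^1$ with $\langle f,V'\rangle=0$. Otherwise $\langle\cL f,f\rangle<0$ for some $f\in C_c^\infty(\R)$.
\item[(b)] In all cases, $\|f\|_{W^{2,\infty}}\lesssim\|\cL f\|_\infty$ for all $f\in H^3$ with $\langle f,V'\rangle=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are clear for constant $V$, so let $V'\not\equiv0$. By \eqref{ends}, the essential spectrum of $\cL$ is positive and bounded away from zero. By Sturm--Liouville theory, the simple eigenvalue $0$ is the lowest one if and only if $V'$ does not change sign. Together with G\aa rding's inequality, this gives (a).

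Interpolation gives $\|f\|_{W^{2,\infty}}\lesssim\|\cL f\|_\infty+\|f\|_\infty$. If (b) fails, there are $f_k\perp V'$ with $\|f_k\|_\infty=f_k(x_k)=1$ and $\|\cL f_k\|_\infty\to0$. At the maximum we have $\overline b_1(x_k)\le\|\cL f_k\|_\infty$, so $x_k$ is bounded. A subsequence converges locally to a nonzero $f\in W^{2,\infty}$ with $\cL f=0$ and $f\perp V'$. The Wronskian $\overline a(fV''-f'V')$ is constant and vanishes at infinity. Hence $f$ is a multiple of $V'$, a contradiction.
\end{proof}

\subsection{Local well-posedness}

\begin{definition}
A \emph{solution} on $[0,T]$ is a solution of \eqref{sys} such that
\[
U-\bU\in L^\infty(0,T;\cH^4)\cap C([0,T];\cH^3)
\]
and $z$ stays in a compact subset of $\cO$. It is \emph{smooth} if $U-\bU\in C^\infty([0,T];\cH^k)$ for all $k$.
\end{definition}

Such solutions are classical. We construct the inviscid ones as limits of viscous ones.

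\begin{proposition}\label{propvisc}
Let $\nu>0$, let $U_0-\bU\in\bigcap_k\cH^k$, and let $z(\cdot,0)$ take values in a compact subset of $\cO$. Then there is a local smooth solution. It can be continued as long as $\tn{U-\bU}_4$ stays bounded and $z$ stays in a compact subset of $\cO$.
\end{proposition}
\begin{proof}
Regard $w$ as an independent unknown. Replace $v_x$ by $w$ when expanding the momentum equation and \eqref{ent}, and use $v_t=v_{xx}-w_x+u_x$ and $w_t=u_{xx}$. The difference $v_x-w$ solves the heat equation, so it remains zero. For $W=(v-V,w-V',u,\theta-\bt)$ we obtain $W_t=\mathbb M(z)W_{xx}+F(x,W,W_x)$, where $F(x,0,0)=0$ and
\[
\operatorname{diag}(1,a,1,s_\theta)\,\mathbb M=\begin{pmatrix}1&0&0&0\\0&0&a&0\\0&-a&\nu&s_w\\0&0&-s_w&\beta\end{pmatrix}.
\]
The symmetric part of this matrix is $\operatorname{diag}(1,0,\nu,\beta)$, and $(0,1,0,0)^\top$ is not an eigenvector of $\mathbb M$. Hence all eigenvalues of $\mathbb M$ have positive real part. The system is thus parabolic in the sense of Petrovskii, with the smooth symmetrizer $\int_0^\infty e^{-\tau\mathbb M^\top}e^{-\tau\mathbb M}d\tau$. The assertion is the standard existence and continuation theorem for such systems; see \cite[Ch.~15, \S8]{Ta}, where the proof by energy estimates applies equally on the line.
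\end{proof}

\begin{lemma}\label{lemdiff}
Let $U$ and $U'$ be solutions on $[0,T]$ with viscosities $\nu,\nu'\in[0,1]$. Then
\[
\tn{U(t)-U'(t)}_0\le Ce^{Ct}\big(\tn{U(0)-U'(0)}_0+|\nu-\nu'|\big).
\]
Here $C$ depends on a compact subset of $\cO$ containing the values of $z$ and $z'$, and on bounds for $\|\dot z\|_\infty$, $\|\theta_x\|_\infty$ and $\|u\|_2$ for the two solutions. In particular, solutions are unique.
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\section{Energy estimates near a rest state}\label{sec3}

\subsection{Modulation and the available energy}
Put $\bU_X=\bU(\cdot-X)$ and $\dist_k(U)=\inf_X\tn{U-\bU_X}_k$. In Sections \ref{sec3} and \ref{sec4} we assume that
\begin{equation}\label{small}
\dist_4(U)\le\delta,
\end{equation}
where $\delta$ is sufficiently small. Constants do not depend on $\delta$.

If $V$ is constant, set $X=0$. Otherwise $\|V-V(\cdot-X)\|\gtrsim\min(|X|,1)$, and the implicit function theorem gives a shift $X$, depending smoothly on $v\in V+L^2$, such that
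\begin{equation}\label{mod}
\langle\tilde v,V'(\cdot-X)\rangle=0,\qquad n:=\tn{\tilde U}_0\lesssim\dist_0(U),\qquad N:=\tn{\tilde U}_4\lesssim\dist_4(U).
\end{equation}
Here and below a tilde denotes the difference from $\bU_X$. Along a solution, differentiation of the orthogonality condition gives
\begin{equation}\label{Xdot}
|\dot X|\lesssim\|u_x\|\lesssim\delta .
\end{equation}
Whenever $U$ is present, $\zeta$ and the overlined coefficients are evaluated at $x-X$. For every smooth $g$,
\begin{equation}\label{coef}
\|g(z)-\overline g\|_{W^{3,\infty}}\lesssim\delta .
\end{equation}

\begin{lemma}\label{lemstat}
Let $m:=\|u_x\|^2+\|\theta_x\|_1^2+\|\sigma_x\|^2$. Then
\begin{gather}
\|\sigma+\bp\|_3\lesssim N,\qquad \|\tilde v\|_5\lesssim\|\sigma_x\|_2+\|\tilde\theta\|_4+n,\label{stat1}\\
\|\tilde z\|_\infty^4+\|u\|_\infty^4\lesssim N^2m.\label{stat2}
\end{gather}
\end{lemma}
\begin{proof}
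Subtract the profile equation from $\sigma=\Psi_v-\Psi_{vw}w-aw_x+s_w\theta_x$. This gives
\[
\sigma+\bp=-a\tilde v_{xx}+s_w\theta_x+\Lambda\cdot\tilde z,
\]
with $\Lambda$ bounded in $W^{3,\infty}$. The first bound follows. We also obtain $\|\tilde v_{xx}\|_3\lesssim\|\sigma_x\|_2+\|\tilde\theta\|_4+\|\tilde v\|_4$, and interpolation gives the second bound.

The same identity shows that
\[
\|\cL\tilde v\|_\infty\lesssim\|\sigma+\bp\|_\infty+\|\tilde\theta\|_{W^{1,\infty}}+\delta\|\tilde v\|_{W^{2,\infty}} .
\]
Now \eqref{stat2} follows from Lemma \ref{lemL}(b) and the inequality $\|f\|_\infty^2\le\|f\|\|f_x\|$.
\end{proof}

The quantity $\Psi-w\Psi_w+\bp v$ is constant along the profile. Hence $\Psi^\pm+\bp v_\pm$ have a common value $G_\infty$. The available energy \cite{Er} is
\[
\cF[U]:=\int\big(\tfrac12u^2+G(z)\big)dx,\qquad G:=e-\bt s+\bp v-G_\infty .
\]
It is finite, because $G$ vanishes to second order at $(v_\pm,0,\bt)$, and it is invariant under translations. By \eqref{sys} and \eqref{ent}, smooth solutions satisfy
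\begin{equation}\label{lyap}
\frac{d}{dt}\cF[U]=-\bt\int\pi\,dx .
\end{equation}

\begin{lemma}\label{lemF}
We have $|\cF[U]-\cF[\bU]|\lesssim n^2$ and $\cF[U]-\cF[\bU]\ge-C\|\tilde z\|_\infty^2$. If $V$ is monotone, then $n^2\lesssim\cF[U]-\cF[\bU]$.
\end{lemma}
\begin{proof}
Since $G_\theta=(\theta-\bt)s_\theta$, the difference $G(y,\theta)-G(y,\bt)$ lies between two positive multiples of $\tilde\theta^2$. Next,
\[
\int\big(G(y,\bt)-G(\overline y,\bt)\big)dx=\int\!\!\int_0^1(1-\tau)\Psi_{yy}(\overline y+\tau\tilde y,\bt)(\tilde y,\tilde y)\,d\tau\,dx,
\]
because the linear term equals $\int(\overline\sigma+\bp)\tilde v\,dx=0$. The right-hand side is $\frac12\langle\cL\tilde v,\tilde v\rangle+O(\delta\|\tilde v\|_1^2)$. With Lemma \ref{lemL}(a), this gives the first and third claims. By \eqref{ends}, $\Psi_{yy}^\pm$ is positive definite. The integrand is therefore nonnegative outside an interval of fixed length, which gives the second claim.
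\end{proof}

\subsection{Estimates for the time derivatives}
From here to the end of Section \ref{sec4}, $U$ is a smooth solution which satisfies \eqref{small} on $[0,T]$. Define
\begin{gather*}
\cE:=\|\dot z\|^2+\|\dot u\|^2+\|\ddot z\|^2+\|\ddot u\|^2,\qquad \cM:=\|u_x\|_3^2+\|\theta_x\|_3^2+\|\sigma_x\|_2^2,\\
\cD_j:=\|\partial_t^j\theta_x\|^2+\nu\|\partial_t^ju_x\|^2,\qquad \cD:=\cD_0+\cD_1+\cD_2 .
\end{gather*}
For a smooth function $g(z)$ we have $\ddot g=g'(z)\ddot z+r[g]$, where $r[g]:=g''(z)(\dot z,\dot z)$. In particular,
\begin{equation}\label{sig}
\begin{aligned}
\dot\sigma&=-(a\dot w)_x+b_1\dot v+b_2\dot\theta+s_w\dot\theta_x,\\
\ddot\sigma&=-(a\ddot w)_x+b_1\ddot v+b_2\ddot\theta+s_w\ddot\theta_x+r[\Psi_v]-r[\Psi_w]_x .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemell}
There hold
\begin{gather}
\|\dot z\|_2+\|\dot u\|_2\lesssim\cE^{1/2}\lesssim N,\label{ell1}\\
\cM\lesssim\cE+\cD_0,\qquad N^2\lesssim\cE+n^2.\label{ell2}
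\end{gather}
\end{lemma}
\begin{proof}
We have $\dot y=(u_x,u_{xx})$, $\dot u=\sigma_x+\nu u_{xx}$ and $s_\theta\dot\theta=J_x+\pi-s_y\cdot\dot y$. By \eqref{coef} and \eqref{stat1},
\begin{equation}\label{first}
\|\dot z\|_2+\|\dot u\|_2\lesssim N .
\end{equation}
One more time derivative of these formulas gives $\cE^{1/2}\lesssim N$.

Conversely, $\dot u_x=\ddot v$ and $\dot u_{xx}=\ddot w$, while
\[
\ddot s=\beta\dot\theta_{xx}+O(|\dot z|+|\dot\theta_x|+|\ddot v|),\qquad
\ddot u-\nu\ddot w=-a\dot w_{xx}+O(|\dot z|+|\dot z_x|+|\dot\theta_{xx}|).
\]
By \eqref{first}, $\|\ddot s\|\lesssim\cE^{1/2}$. The first relation and interpolation bound $\|\dot\theta\|_2$. The second then bounds $\|\dot w\|_2$. This proves \eqref{ell1}.

It follows that $\|u_x\|_3+\|\sigma_x\|_2\lesssim\cE^{1/2}$. From $J_x=\dot s-\pi$ we get $\|\theta_{xx}\|_2\lesssim\cE^{1/2}+\|\theta_x\|_2$. Interpolation yields $\|\theta_x\|_3\lesssim\cE^{1/2}+\|\theta_x\|$ and $\|\tilde\theta\|_4\lesssim\cE^{1/2}+n$. With \eqref{stat1}, this proves \eqref{ell2}.
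\end{proof}

In particular, $\dot z$, $\dot u$, $\theta_x$ and $u_x$ are $O(\delta)$ in $W^{1,\infty}$. The product rule then gives
\begin{gather}
\|r[g]\|_1+\|\partial_tr[g]\|+\|\dot\pi\|_1\lesssim\delta\cE^{1/2},\label{rem1}\\
\|\partial_t^jJ-\beta\,\partial_t^j\theta_x\|+\|\partial_t^j\pi\|\lesssim\delta(\cE+\cD)^{1/2},\qquad j=0,1,2.\label{rem2}
\end{gather}

\begin{lemma}\label{lemen}
There holds
\[
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\lesssim N(0)^2+\sup_{[0,T]}n^2+\delta\int_0^T(\cE+\cD)\,dt .
\]
\end{lemma}
\begin{proof}
By \eqref{lyap} and Lemma \ref{lemF}, $\int_0^T\cD_0\,dt\lesssim\sup n^2$. Write $f^{(j)}=\partial_t^jf$ and $P=\Psi_y(z)$. For $j=1,2$, the first two equations of \eqref{sys} give
\begin{equation}\label{kin}
\frac12\frac d{dt}\|u^{(j)}\|^2+\nu\|u_x^{(j)}\|^2=-\int y^{(j+1)}\cdot P^{(j)}dx .
\end{equation}
Put $R_1=0$ and $R_2=r[P]$. Then
\[
P^{(j)}=\Psi_{yy}y^{(j)}+\Psi_{y\theta}\theta^{(j)}+R_j,\qquad
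s^{(j+1)}=-\Psi_{y\theta}\cdot y^{(j+1)}+s_\theta\theta^{(j+1)}+O_{L^2}(\delta\cE^{1/2}).
\]
The terms containing $\Psi_{y\theta}$ cancel in the sum $y^{(j+1)}\cdot P^{(j)}+\theta^{(j)}s^{(j+1)}$. Define
\[
E_j:=\int\Big(\tfrac12|u^{(j)}|^2+\tfrac12\Psi_{yy}(y^{(j)},y^{(j)})+\tfrac12s_\theta|\theta^{(j)}|^2+y^{(j)}\cdot R_j\Big)dx .
\]
By \eqref{kin}, \eqref{rem1} and \eqref{ent},
\[
\dot E_j+\nu\|u_x^{(j)}\|^2=\int\theta^{(j)}s^{(j+1)}dx+O(\delta\cE)=\int\big(\theta^{(j)}\pi^{(j)}-\theta_x^{(j)}J^{(j)}\big)dx+O(\delta\cE).
\]
Now \eqref{rem2} yields $\dot E_j+c\cD_j\le C\delta(\cE+\cD)$ with $c>0$.

Clearly $|E_j|\lesssim N^2$. Since $\Psi_{ww}>0$, we have $\Psi_{yy}(y^{(j)},y^{(j)})\ge c|y^{(j)}|^2-C|v^{(j)}|^2$. Also $\|\dot v\|^2\le\|u\|\|\dot w\|$ and $\|\ddot v\|^2\le\|\dot u\|\|\ddot w\|$. Therefore
\[
c(\|\dot z\|^2+\|\dot u\|^2)\le E_1+Cn^2,\qquad c(\|\ddot z\|^2+\|\ddot u\|^2)\le E_2+C(\|\dot z\|^2+\|\dot u\|^2).
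\]
Integrate the differential inequality first for $j=1$ and then for $j=2$.
\end{proof}

\section{Dissipative structure}\label{sec4}

For $\nu=0$, the dissipation $\cD$ involves only the temperature. To use Lemma \ref{lemen}, we must show that it controls $\int\cE\,dt$.

\subsection{Genuine coupling along the profile}
An undamped oscillation of the linearized system would leave both the temperature and the entropy unchanged. As in linear thermoelasticity \cite{Da}, this leads to an overdetermined eigenvalue problem. In this subsection $X=0$.

\begin{lemma}\label{lemGC}
Let $\omega\in\R$ and $f\in H^2$. If $(\cL f)''+\omega^2f=0$ and $\overline s_vf+\overline s_wf'=0$, then $f=0$.
\end{lemma}
\begin{proof}
The first equation is a regular fourth order equation with bounded coefficients. Hence $f$ is smooth, and $Y=(f,f',f'',f''')$ satisfies $|Y'|\le C_\omega|Y|$. Write the second equation as
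\[
s_v^+f=(s_v^+-\overline s_v)f-\overline s_wf',
\]
and differentiate it up to three times. By \eqref{ends} and \eqref{exp}, $|Y|\le C_\omega\zeta|Y|$ for $x\ge0$. So $Y$ vanishes for large $x$, and therefore everywhere.
\end{proof}

\begin{corollary}\label{corGC}
For all $\Omega,\eta>0$ there is $C_{\Omega,\eta}$ with the following property. Let $|\omega|\le\Omega$, and let $f,h\in H^2$ and $e_1,\dots,e_4\in L^2$ satisfy
\[
i\omega f=h'+e_1,\qquad i\omega h=(\cL f+e_2)'+e_3,\qquad\overline s_vf+\overline s_wf'=e_4 .
\]
Then $\|\zeta f\|\le\eta(\|f\|_2+\|h\|_2)+C_{\Omega,\eta}\sum_i\|\zeta e_i\|$.
\end{corollary}
\begin{proof}
Otherwise there is a sequence with $\|f\|_2+\|h\|_2=1$, $\|\zeta f\|\ge\eta$ and $\zeta e_i\to0$ in $L^2$. Along a subsequence, $\omega$ converges, $f$ and $h$ converge weakly in $H^2$, and $\zeta f$ converges strongly in $L^2$. The limit $f$ is nonzero and satisfies the hypotheses of Lemma \ref{lemGC}, a contradiction.
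\end{proof}

\subsection{Compensating functionals}
Let $\st{\cdot}$ be the norm of $L^2(\R\times(0,T))$, and set
\[
A^2:=\sup_{[0,T]}N^2+\int_0^T\cD\,dt,\qquad B^2:=\int_0^T\cE\,dt .
\]

\begin{definition}
A quantity $I$ is \emph{negligible} if for every $\eta>0$ there is $C_\eta$, independent of $U$, $T$, $\nu$ and $\delta$, such that
\[
|I|\le\eta B^2+C_\eta(A^2+\delta B^2).
\]
A function $f(x,t)$ is negligible if $\st{f}^2$ is negligible.
\end{definition}

By Young's inequality, if $f$ is negligible and $\st g\lesssim A+B$, then $\st f\st g$ is negligible. We use this repeatedly together with \eqref{ell1}.

\begin{proposition}\label{propkey}
If $\delta$ is sufficiently small, then $B\lesssim A$.
\end{proposition}
\begin{proof}
By \eqref{ell1} we may assume $T>2$. It suffices to show that $B^2$ is negligible, for we can then take $\eta=1/2$ and choose $\delta$ small.

By the definition of $\cD$, \eqref{rem1} and \eqref{rem2}, the following functions are negligible for $j=0,1,2$:
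\[
\partial_t^j\theta_x,\quad\nu\partial_t^ju_x,\quad\partial_t^jJ,\quad\partial_t^j\pi,\quad\dot\pi_x,\quad r[g],\quad r[g]_x .
\]
Since $\|\theta_{xx}\|^2\le\|\theta_x\|\|\theta_{xxx}\|$, estimate \eqref{ell2} shows that $\theta_{xx}$ is negligible. Hence so is $\dot s=J_x+\pi$. Finally, $\|\zeta f\|^2\lesssim\|f\|\|f_x\|$ shows that $\zeta\dot\theta$ and $\zeta\ddot\theta$ are negligible.

\smallskip
\emph{Step 1: $\zeta\dot v$ is negligible.}
Take $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$, $\chi=1$ on $[1,T-1]$ and $|\chi'|\le2$. In this step we work in the frame of the profile, and put
\[
f(x,t)=\chi(t)\dot v(x+X(t),t),\qquad h(x,t)=\chi(t)\dot u(x+X(t),t).
\]
These functions satisfy a system whose coefficients do not depend on time:
\[
f_t=h_x+e_1,\qquad h_t=(\cL f+e_2)_x+e_3,\qquad\overline s_vf+\overline s_wf_x=e_4 .
\]
By \eqref{sig} and \eqref{coef}, with the right-hand sides evaluated at $x+X(t)$,
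\begin{gather*}
e_1=\chi'\dot v+\chi\dot X\dot w,\qquad e_3=\chi'\dot u+\chi\dot X\ddot v,\\
|e_2|\lesssim\delta(|\dot y|+|\dot w_x|)+|\dot\theta|+|\dot\theta_x|+\nu|\dot u_x|,\qquad|e_4|\lesssim\delta|\dot y|+|\dot s|+|\dot\theta| .
\end{gather*}
The support of $\chi'$ has measure at most $2$, so $\st{e_1}+\st{e_3}\lesssim A+\delta B$. Thus all the $\zeta e_i$ are negligible.

Take the Fourier transform in $t$. Use Corollary \ref{corGC} for $|\omega|\le\Omega$, and use $\st{f_t}\lesssim B$ for $|\omega|>\Omega$. Plancherel's theorem gives
\[
\st{\zeta f}^2\lesssim(\eta^2+\Omega^{-2})B^2+C_{\Omega,\eta}^2\sum_i\st{\zeta e_i}^2 .
\]
Since $\eta$ and $\Omega$ are arbitrary and $\st{(1-\chi)\dot v}\lesssim A$, the claim follows.

\smallskip
\emph{Step 2: $\dot v$ is negligible.}
Let $Q_\pm=\{\pm(x-X(t))>0,\ 0<t<T\}$. On $Q_\pm$,
\[
\dot s=s_v^\pm\dot v+s_\theta^\pm\dot\theta+O\big((\zeta+\delta)|\dot z|\big).
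\]
Multiply by $\dot v=u_x$ and integrate. Since $s_v^\pm\neq0$,
\[
\iint_{Q_\pm}\dot v^2\lesssim\Big|\iint_{Q_\pm}\dot\theta\,u_x\Big|+\big(\st{\dot s}+\st{\zeta\dot v}\big)B+\delta B^2 .
\]
Only the first term on the right remains to be treated. We consider $Q_+$; the other side is symmetric. For $\lambda\ge1$ define the continuous function
\[
\vartheta(x,t)=\begin{cases}\tilde\theta(x,t),&x\ge X(t),\\ \tilde\theta\big(X(t)+\lambda(X(t)-x),t\big),&x<X(t).\end{cases}
\]
A change of variables and \eqref{Xdot} give
\[
\|\vartheta\|\lesssim N,\qquad\st{\vartheta_x}\lesssim\lambda^{1/2}A,\qquad\|\vartheta_t\|_{L^2(Q_-)}\lesssim\lambda^{-1/2}B+\lambda^{1/2}A .
\]
Integrating the identity
\[
\frac d{dt}\int\vartheta u_x\,dx=\int(\vartheta_tu_x-\vartheta_x\dot u)\,dx
\]
in time, we find
\[
\Big|\iint_{Q_+}\dot\theta\,u_x\Big|\lesssim A^2+\lambda^{1/2}AB+\lambda^{-1/2}B^2 .
\]
As $\lambda$ is arbitrary, this integral is negligible.

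\smallskip
\emph{Step 3: $\dot w$, $\dot\theta$, $\dot u$ and $\ddot v$ are negligible.}
This follows, in the order listed, from
\begin{gather*}
\|\dot w\|^2\le\|\dot v\|\|\dot w_x\|,\qquad s_\theta\dot\theta=\dot s-s_y\cdot\dot y,\\
\|\dot u\|^2=\frac d{dt}\int u\dot u\,dx+\int\dot v(\dot\sigma+\nu\ddot v)\,dx,\qquad\|\ddot v\|^2\le\|\dot u\|\|\ddot w\| .
\end{gather*}
Here $\st{\dot\sigma}\lesssim B$ by \eqref{sig}. In this step and the next ones, the terms at $t=0$ and $t=T$ are $O(A^2)$ by \eqref{ell1}.

\smallskip
\emph{Step 4: $\zeta^{1/2}\ddot w$ is negligible.}
Let
\[
g(x,t)=\exp\Big(K\int_0^{x-X(t)}\operatorname{sech}(\gamma\xi)\,d\xi\Big),
\]
so that $g_x=K\zeta g$. Since $a\ge c>0$ and $|a_x|\lesssim\zeta+\delta$, we can fix $K>0$ such that
\[
\tfrac32ag_x-\tfrac12a_xg\ge(\zeta-C\delta)g .
\]
The functions $g$, $1/g$, $g_x$, $g_{xx}$ and $g_t$ are bounded. We have $\partial_t\ddot v=\ddot u_x$ and $\partial_t\ddot u=(\ddot\sigma+\nu\ddot u_x)_x$. Using \eqref{sig} and integrating by parts, we obtain
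\begin{align*}
\frac d{dt}\int g\ddot u\ddot v\,dx&+\int\Big(\tfrac12g_x\ddot u^2+\big(\tfrac32ag_x-\tfrac12a_xg\big)\ddot w^2\Big)dx\\
&=\int\ddot v\,\Big(g_t\ddot u-ag_{xx}\ddot w+g(b_1\ddot v+b_2\ddot\theta)_x\Big)dx\\
&\quad-\int(g\ddot v)_x\Big(s_w\ddot\theta_x+r[\Psi_v]-r[\Psi_w]_x+\nu\ddot u_x\Big)dx .
\end{align*}
Each integrand on the right is the product of a negligible function and a function with $\st{\cdot}\lesssim A+B$. Since $g_x>0$, integration in time proves the claim.

\smallskip
\emph{Step 5: $\ddot w$ is negligible.}
Let $\varphi$ be a fixed smooth function of $x-X(t)$ which equals $s_v^\pm$ for $\pm(x-X)\ge1$. We evaluate $I:=\iint\varphi\,\ddot w\,\ddot s_x$ in two ways. First, $\ddot s=s_v\ddot v+s_w\ddot w+s_\theta\ddot\theta+r[s]$ gives
\begin{align*}
I&=\iint\Big(\varphi s_v+\tfrac12\varphi(s_w)_x-\tfrac12\varphi_xs_w\Big)\ddot w^2\\
&\quad+\iint\varphi\ddot w\Big((s_v)_x\ddot v+(s_\theta)_x\ddot\theta+s_\theta\ddot\theta_x+r[s]_x\Big).
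\end{align*}
The second integral is negligible, because $|(s_\theta)_x|\lesssim\zeta+\delta$. By \eqref{ends}, the coefficient of $\ddot w^2$ is at least $c-C(\zeta+\delta)$ with $c>0$. By Step 4, $c\st{\ddot w}^2$ is therefore bounded by $I$ plus a negligible quantity.

On the other hand, $\ddot s_x=\dot J_{xx}+\dot\pi_x$ and $\varphi\ddot w=\partial_t(\varphi\dot w)-\varphi_t\dot w$. Integrating by parts twice in $x$ and once in $t$, we get
\[
I=\Big[\int(\varphi\dot w)_{xx}\dot J\,dx\Big]_0^T-\iint(\varphi\dot w)_{xx}\ddot J-\iint(\varphi_t\dot w)_{xx}\dot J+\iint\varphi\ddot w\,\dot\pi_x .
\]
All these terms are negligible, since $\|\dot w\|_2+\|\dot J\|\lesssim\cE^{1/2}$ and since $\dot J$, $\ddot J$ and $\dot\pi_x$ are negligible.

\smallskip
\emph{Step 6: $\ddot\theta$ and $\ddot u$ are negligible.}
We now know that $\ddot y$ is negligible, and we have $\st{\ddot P}\lesssim B$. The claim follows from the identities
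\begin{gather*}
\int s_\theta\ddot\theta^2dx=-\int\ddot\theta_x\dot J\,dx+\int\ddot\theta\big(\dot\pi-s_y\cdot\ddot y-r[s]\big)dx,\\
\|\ddot u\|^2=\frac d{dt}\int\dot u\ddot u\,dx+\int\big(\ddot y\cdot\ddot P+\nu\ddot v\,\ddot u_x\big)dx .
\end{gather*}
Every term of $B^2$ is thus negligible, and the proof is complete.
\end{proof}

\section{Stability and instability of rest states}\label{sec5}

\subsection{The nonlinear estimate and its consequences}
Lemmas \ref{lemell} and \ref{lemen} give
\[
A^2\lesssim N(0)^2+\sup_{[0,T]}n^2+\delta(A^2+B^2).
\]
By Proposition \ref{propkey}, the last term can be absorbed when $\delta$ is small. We fix such a $\delta$ from now on. By \eqref{ell2} and \eqref{mod}, there is $C_*\ge1$ such that every smooth solution obeying \eqref{small} on $[0,T]$ satisfies
\begin{equation}\label{main}
\Big(\sup_{[0,T]}N^2+\int_0^T\cM\,dt\Big)^{1/2}\le C_*\Big(\dist_4(U(0))+\sup_{[0,T]}\dist_0(U)\Big).
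\end{equation}
This holds whether or not $V$ is monotone. It implies that a solution cannot break down while it is close to the rest state in the energy norm. Put $\delta_1:=\delta/(8C_*)$.

\begin{proposition}\label{propex}
Let $\nu\in[0,1]$ and $\dist_4(U_0)<\delta_1$. Then there is a unique solution with datum $U_0$, and one of the following holds.
\begin{itemize}
\item[(i)] It is global, and $\dist_0(U(t))<\delta_1$ for all $t\geq0$.
\item[(ii)] It exists up to and including a first time $T_*<\infty$ at which $\dist_0(U(T_*))=\delta_1$.
\end{itemize}
On $[0,\infty)$ in case (i), and on $[0,T_*]$ in case (ii), it satisfies \eqref{small}, \eqref{main} and $\cF[U(t)]\le\cF[U_0]$.
\end{proposition}
\begin{proof}
Choose $\nu_k\in(0,1]$ with $\nu_k\to\nu$, and smooth data $U_0^k$ with $\tn{U_0^k-U_0}_4\to0$ and $\dist_4(U_0^k)<\delta_1$. Let $U^k$ be the solutions given by Proposition \ref{propvisc}. Let $T_k$ be the supremum of the times up to which $U^k$ exists and $\dist_0(U^k)<2\delta_1$. By \eqref{main} and continuity, $N\le3C_*\delta_1<\delta/2$ on $[0,T_k)$. By \eqref{Xdot}, the shift is bounded on bounded time intervals. The continuation criterion then shows that either $T_k=\infty$, or $U^k$ exists at $T_k$ and $\dist_0(U^k(T_k))=2\delta_1$.

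By \eqref{first}, the functions $t\mapsto\dist_0(U^k(t))$ are uniformly Lipschitz. After passing to a subsequence we therefore have $T_k\to T_\infty\in(0,\infty]$. Let $T<T_\infty$. By Lemma \ref{lemdiff}, $U^k-\bU$ is a Cauchy sequence in $C([0,T];\cH^0)$. By interpolation, it is also one in $C([0,T];\cH^3)$. Its limit defines a solution $U$. The shifts and the available energies converge, and \eqref{small} and \eqref{main} pass to the limit by weak lower semicontinuity.

If $T_\infty<\infty$, the uniform Lipschitz bound gives $\dist_0(U(t))\to2\delta_1$ as $t\to T_\infty$, so (ii) holds. If $T_\infty=\infty$, either (i) or (ii) holds. Uniqueness follows from Lemma \ref{lemdiff}.
\end{proof}

\begin{lemma}\label{lemconv}
In case \emph{(i)} of Proposition \ref{propex}, $\|\tilde z\|_\infty+\|u\|_\infty+|\dot X|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The function $m$ of Lemma \ref{lemstat} is integrable on $(0,\infty)$ by \eqref{main}. The proof of \eqref{first} applies to every solution. Hence $\|\dot u_x\|$, $\|\dot\theta_x\|_1$ and $\|\dot\sigma_x\|$ are bounded, and $m$ is Lipschitz. It follows that $m\to0$. Now use \eqref{stat2} and \eqref{Xdot}.
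\end{proof}

\subsection{Main results}

\begin{theorem}[global existence and asymptotic stability]\label{thmS}
Assume \emph{(H$_1$)--(H$_3$)}, and let $\bU$ be a constant state or an interface. There are $\epsilon,C>0$ such that the following holds for every $\nu\in[0,1]$, and in particular for $\nu=0$. If
\[
\epsilon_0:=\tn{U_0-\bU}_4\le\epsilon,
\]
then \eqref{sys} has a unique global solution $U=U^\nu$ with datum $U_0$. There is $X\in C^1([0,\infty))$ such that
\begin{equation}\label{est}
\sup_{t\ge0}\tn{U(t)-\bU_{X(t)}}_4^2+\int_0^\infty\big(\|u_x\|_3^2+\|\theta_x\|_3^2+\|\sigma_x\|_2^2+\dot X^2\big)dt\le C\epsilon_0^2 .
\end{equation}
Moreover,
\begin{equation}\label{dec}
\lim_{t\to\infty}\big(\|U(t)-\bU_{X(t)}\|_\infty+|\dot X(t)|\big)=0,\qquad\int_0^\infty\|U(t)-\bU_{X(t)}\|_\infty^4\,dt\le C\epsilon_0^4,
\end{equation}
and $\tn{U^\nu(t)-U^0(t)}_0\le C\nu e^{Ct}$.
\end{theorem}
\begin{proof}
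Take $\epsilon<\delta_1$, and let $U$ be the solution of Proposition \ref{propex}. By Lemma \ref{lemF},
\[
\dist_0(U(t))^2\lesssim\cF[U(t)]-\cF[\bU]\le\cF[U_0]-\cF[\bU]\lesssim\epsilon_0^2 .
\]
For small $\epsilon$ this excludes case (ii). Then \eqref{main} and \eqref{Xdot} give \eqref{est}. The limit in \eqref{dec} is Lemma \ref{lemconv}, and the integral bound follows from \eqref{stat2} and \eqref{est}. The last claim is Lemma \ref{lemdiff}, whose constant is uniform in time by \eqref{est} and \eqref{first}.
\end{proof}

\begin{theorem}[nonlinear instability]\label{thmI}
Assume \emph{(H$_1$)--(H$_3$)}, and let $\bU$ be a bubble or a droplet. There are $\delta_1,\epsilon_1>0$ and $f\in C_c^\infty(\R)$ with the following property. For all $\nu\in[0,1]$ and $0<\epsilon<\epsilon_1$, the solution with datum $U_0=(V+\epsilon f,0,\bt)$ exists on a finite interval $[0,T_*]$ and satisfies
\[
\inf_{X\in\R}\tn{U(T_*)-\bU_X}_0=\delta_1 .
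\]
\end{theorem}
\begin{proof}
Take $f$ as in Lemma \ref{lemL}(a). For small $\epsilon$ we have $\dist_4(U_0)<\delta_1$ and
\[
\cF[U_0]-\cF[\bU]=\tfrac12\epsilon^2\langle\cL f,f\rangle+O(\epsilon^3)<0 .
\]
Suppose that case (i) of Proposition \ref{propex} holds. Lemmas \ref{lemF} and \ref{lemconv} then give
\[
\cF[U_0]-\cF[\bU]\ge\cF[U(t)]-\cF[\bU]\ge-C\|\tilde z(t)\|_\infty^2\longrightarrow0,
\]
a contradiction. Hence case (ii) holds.
\end{proof}

\begin{remark}
Hypothesis (H$_3$) cannot be dropped from Theorem \ref{thmS}. Let $\nu=0$, let $V$ be constant with $p_\theta=0$, and suppose that \eqref{est} holds for the data $(V,\epsilon f,\bt)$, where $0\ne f\in C_c^\infty$. As $\epsilon\to0$, a subsequence of $u/\epsilon$ converges weakly to the solution $u^*$ of $u^*_{tt}=(\cL u^*_x)_x$ with data $(f,0)$, and $u^*_x\in L^2(\R\times(0,\infty))$. This is impossible, because the Fourier transform of $u^*$ is $\hat f(\xi)\cos\big(t\xi(\overline a\xi^2+\overline b_1)^{1/2}\big)$.
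\end{remark}

\begin{remark}
The perturbations in Theorem \ref{thmS} need not be integrable. The integral bound in \eqref{dec} is a time-averaged form of the rate $t^{-1/4}$ for the heat equation with $L^2$ data, and \eqref{est} gives $X(t)=o(t^{1/2})$. We do not prove a pointwise decay rate or the convergence of $X(t)$. The proof needs $\alpha>0$, so it does not cover the conservative system of \cite{BDDJ}.
\end{remark}

\appendix
\section{The Dunn--Serrin equations in mass coordinates}\label{appA}

Let $\xi$ be the Eulerian coordinate, $\rho=1/v$ the density, and $\Phi(\rho,q,\theta)$ the specific free energy, where $q=\rho_\xi$. In one dimension, the inviscid stress and the interstitial work flux of \cite{DS} are
\[
\mathsf T=-\rho^2\Phi_\rho-\rho q\Phi_q+\rho(\rho\Phi_q)_\xi,\qquad\mathsf W=-\rho^2\Phi_qu_\xi .
\]
In mass coordinates $\partial_\xi=\rho\partial_x$, so $q=-w/v^3$ and $\Psi(v,w,\theta)=\Phi(1/v,-w/v^3,\theta)$. Hence
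\[
\Psi_v=-\rho^2\Phi_\rho-3\rho q\Phi_q,\qquad\Psi_w=-\rho^3\Phi_q,\qquad-(\Psi_w)_x=\rho(\rho\Phi_q)_\xi+2\rho q\Phi_q .
\]
Thus $\mathsf T=\sigma$ and $\mathsf W=\Psi_wu_x$, and the balance laws take the form \eqref{sys}. The Eulerian conductivity is $\alpha v$ and the Eulerian viscosity is $\nu v$. Korteweg's gradient energy $kq^2/(2\rho)$ becomes $kv^{-5}w^2/2$.

\section{Proof of Lemma \ref{lemdiff}}\label{appB}

Let $[f]$ denote the difference of the values of $f$ on $U$ and $U'$. Since $\cO$ is convex, we can define the symmetric matrix $H=\int_0^1\Psi''(z'+\tau[z])\,d\tau$. The entries $H_{ww}$ and $-H_{\theta\theta}$ are bounded below by a positive constant, and $H$ and $\dot H$ are bounded. With $P=\Psi_y$,
\[
[P]=H_{yy}[y]+H_{y\theta}[\theta],\qquad[s]=-H_{y\theta}\cdot[y]-H_{\theta\theta}[\theta].
\]
For a large constant $K$, the quantity
\[
E=\frac12\int\big([u]^2+H_{yy}([y],[y])-H_{\theta\theta}[\theta]^2+K[v]^2\big)dx
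\]
is equivalent to $\tn{[U]}_0^2$. The equations give $\frac12\frac d{dt}\|[v]\|^2=-\int[w][u]\,dx$ and
\[
\frac12\frac d{dt}\|[u]\|^2+\nu\|[u]_x\|^2=-\int[y]_t\cdot[P]\,dx+(\nu-\nu')\int[u]\,u'_{xx}\,dx .
\]
As in Lemma \ref{lemen}, the terms $H_{y\theta}\cdot[y]_t\,[\theta]$ cancel in $[y]_t\cdot[P]+[\theta][s]_t$. By \eqref{ent},
\[
\dot E+\nu\|[u]_x\|^2\le\int\big([\theta][\pi]-[\theta]_x[J]\big)dx+CE+C|\nu-\nu'|^2 .
\]
Finally, $[J]=\beta[\theta]_x+O(|[z]|)$ and
\[
\|[\pi]\|\le C\big(\|[z]\|+\|[\theta]_x\|+\nu\|[u]_x\|+|\nu-\nu'|\big).
\]
Young's inequality gives $\dot E\le C(E+|\nu-\nu'|^2)$, and Gronwall's lemma finishes the proof. \qed

\end{document}
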